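\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\fib}{fib}
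\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title{The Goodwillie tower of the circle as a tower of spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Goodwillie tower of the identity at any connected infinite loop space is canonically a tower of infinite loop spaces and infinite loop maps. This answers a question of Nervo. For the circle we determine the resulting tower of spectra: its $p^k$-th stage is, $p$-locally,
\[
\Sigma\Z\oplus\Sigma^{1-2k}\tau_{>0}\SP^{p^k}
\]
and the maps between these stages vanish on the second summand. Nervo had obtained this formula for the underlying spaces after looping once. The main ingredient is a rigidity theorem for the deloopings of the symmetric product spectra $\SP^{p^k}$. We also prove the $2$-local model that Nervo proposed for the approximations to $S^0$.
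\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\begin{flushright}
\begin{minipage}{0.65\textwidth}
\small\itshape
Our life is an apprenticeship to the truth, that around every circle another can be drawn.

\medskip
\hfill --- Ralph Waldo Emerson, \textit{Circles}
\end{minipage}
\end{flushright}

\medskip

Goodwillie calculus \cite{Goo} replaces a space $Z$ by a tower of approximations $P_mI(Z)$ whose layers are infinite loop spaces. The layers are glued together by unstable maps, such as the James--Hopf invariant, so there is no evident reason for the approximations themselves to be stable objects.

For the circle, Nervo found a stable description nonetheless. Write $S^n_k$ for the $p$-local approximation $P_{p^k}I(S^n)$, and $\SP^m$ for the $m$-th symmetric product of the sphere spectrum. Building on work of Behrens \cite{Beh11} and Kuhn \cite{Kuh15}, he proved that there is a $p$-local equivalence of spaces \cite[thm.~2.2.1]{Ner}
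\begin{equation}\label{nervo}
\Omega S^1_k\simeq\Z\times\Omega^{\infty+2k}\tau_{>0}\SP^{p^k}
\end{equation}
He then asked whether $\Omega P_mI(\Omega^\infty X)$ is an infinite loop space for every spectrum $X$ and every $m$ \cite[ques.~2.2.12]{Ner}, having treated $m=2$ by means of Kuhn's generalized Kahn--Priddy theorem.

We first answer this question. The answer holds integrally, it applies to the maps in the tower as well, and for connected $X$ no looping is needed (prop.~\ref{lax} and thm.~\ref{tower}).

\begin{thmA}[Delooping the tower]
The functor $P_mI$ is lax symmetric monoidal for the cartesian product, in a unique way compatible with $I\to P_mI$. Hence $\Omega P_mI(\Omega^\infty X)$ is an infinite loop space for every spectrum $X$. If $X$ is connected, the Goodwillie tower of $\Omega^\infty X$ is obtained by applying $\Omega^\infty$ to a natural tower of connected spectra
\[
X\longrightarrow\cdots\longrightarrow\bp_m(X)\longrightarrow\bp_{m-1}(X)\longrightarrow\cdots\longrightarrow\bp_1(X)
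\]
which has the constant tower $X$ as a direct summand.
\end{thmA}

In particular the circle $S^1=\Omega^\infty\Sigma\Z$ gives $P_mI(S^1)$ a canonical infinite loop structure. Its construction does not involve symmetric products, and an equivalence of spaces such as \eqref{nervo} does not determine it. Our main theorem identifies the whole tower of spectra (thm.~\ref{model}).

\begin{thmB}[Stable model for the approximation circles]
For every $m\geq1$ there is an equivalence of spectra
\[
\bp_m(\Sigma\Z)\simeq\Sigma\Z\oplus\bigoplus_p\Sigma^{1-2\lfloor\log_pm\rfloor}(\tau_{>0}\SP^m)_{(p)}
\]
In particular, there is a $p$-local equivalence of infinite loop spaces
\[
S^1_k\simeq S^1\times\Omega^\infty\Sigma^{1-2k}\tau_{>0}\SP^{p^k}
\]
As an infinite loop map, $S^1_k\to S^1_{k-1}$ is the product of the identity of $S^1$ and a null map.
\end{thmB}

Looping once and forgetting the infinite loop structure gives back the formula \eqref{nervo}. The theorem also shows that the layers of the tower $\bp_m(\Sigma\Z)$ differ from Goodwillie's deloopings of the same spaces (cor.~\ref{layers}). This is what allows the attaching maps to become stable.

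We pass from spaces to spectra by means of the following uniqueness statement (thm.~\ref{rigid}).

\begin{thmC}[Rigidity of symmetric products]
Let $E_k=\Sigma^{-k}(\tau_{>0}\SP^{p^k})_{(p)}$. If $Y$ is a connective spectrum such that $\Omega^\infty Y$ and $\Omega^\infty E_k$ are equivalent as H-spaces, then $Y\simeq E_k$.
\end{thmC}

Finally, we settle a second question from the same paper \cite[ques.~2.2.23]{Ner}. Let $S^1(k)$ be Goodwillie's delooping of the $p^k$-th layer at $S^1$ (thm.~\ref{zero}).

\begin{thmD}[Model for the approximations to $S^0$]
For $p=2$ and $k\geq1$ there is an equivalence of spaces
\[
S^0_k\simeq S^0\times\Omega^{\infty+1}S^1(k)
\]
\end{thmD}

The proof of theorem A is formal, and rests on the compatibility of $P_m$ with Day convolution. Compatibilities of this kind are known in other settings: see Arone--Barthel--Heard--Sanders \cite{ABHS} for functors of spectra, Hendrian \cite{Hen} for orthogonal calculus, and Anel--Biedermann--Finster--Joyal \cite{ABFJ} for a general theory of monoidal localizations. We use it for the cartesian product of unpointed spaces. Theorems B and C rely on the Whitehead conjecture \cite{Kuh82,KP} and its calculus version \cite{Beh11,Kuh15}, on the Segal conjecture \cite{AGM,Car}, and on the Bredon cohomology of partition complexes computed by Arone--Dwyer--Lesh \cite{ADL16}. The same three authors had earlier shown that the $k$-th connecting map in the tower of an odd sphere deloops $k$ times \cite{ADL08}.

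The first section constructs the tower of spectra. The second proves theorem C and uses no calculus. The third combines the two to prove theorem B, and then treats $S^0$. The last section states what remains open.

We work with $\infty$-categories. A spectrum is \emph{connected} if its homotopy vanishes in degrees $\leq0$. We write $\map(A,B)$ for a mapping spectrum and $[A,B]$ for its $\pi_0$, and we denote an Eilenberg--MacLane spectrum by its homotopy group.

\section{Approximations of infinite loop spaces}

This section proves theorem A. In the first subsection we make the Goodwillie approximations multiplicative. In the second we evaluate them on infinite loop spaces.

\subsection{Goodwillie calculus and products}

Let $\cS$ be the category of \emph{unpointed} spaces. For a functor $F\colon\cS\to\cS$, Goodwillie's approximation is
\[
P_mF=\operatorname{colim}_jT_m^jF\qquad T_mF(Z)=\lim_{\emptyset\neq A\subseteq\{0,\dots,m\}}F(Z*A)
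\]
where $*$ is the join. The functor $P_m$ is left adjoint to the inclusion of $m$-excisive functors \cite[thm.~1.8]{Goo}, \cite[thm.~6.1.1.10]{HA}. The formula commutes with forgetting base points, so for pointed $Z$ the space $P_mI(Z)$ is the usual approximation.

To avoid size problems, we allow functors to take values in the spaces of a larger universe. By the formula, $P_m$ preserves the functors with small values. The cartesian product induces a Day convolution $\circledast$ on functors. It preserves colimits in each variable, and the functors $h^K=\Map(K,-)$ satisfy $h^K\circledast h^{K'}\simeq h^{K\times K'}$. Its unit is $h^*=I$. Its commutative algebras are the lax symmetric monoidal functors \cite[prop.~2.12]{Gla}, which we call \emph{lax monoidal} for short.

\begin{lem}\label{day}
If $F\to F'$ is a $P_m$-equivalence, then so is $F\circledast G\to F'\circledast G$ for every $G$.
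\end{lem}

\begin{proof}
The $P_m$-equivalences are closed under colimits, so we may take $G=h^K$. For any functor $H$ there is a natural equivalence
\[
\Map(F\circledast h^K,H)\simeq\Map(F,H(K\times-))
\]
The functor $K\times-$ preserves pushouts, and therefore strongly cocartesian cubes. Thus $H(K\times-)$ is $m$-excisive whenever $H$ is, and the claim follows.
\end{proof}

\begin{prop}\label{lax}
If $F$ is lax monoidal, then $F\to\cdots\to P_mF\to P_{m-1}F\to\cdots$ is a tower of lax monoidal functors, naturally in $F$. The functor $P_mI$ is initial among $m$-excisive lax monoidal functors, and its structure is the unique one for which $I\to P_mI$ is monoidal.
\end{prop}

\begin{proof}
By lemma \ref{day} and \cite[prop.~2.2.1.9]{HA}, $P_m$ is a symmetric monoidal localization. It therefore lifts to a localization of the category of commutative algebras, onto those which are $m$-excisive. These subcategories are nested, which gives the tower. The functor $P_mI$ is the unit of the localized category. A unit object has a unique commutative algebra structure with the given unit map, and it is the initial commutative algebra.
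\end{proof}

In particular $P_mI$ takes $E_n$-spaces to $E_n$-spaces for all $1\leq n\leq\infty$.

\subsection{The tower of spectra}\label{sec:tower}

We need a multiplicative version of $Q=\Omega^\infty\Sigma^\infty$. The functor from $\cS$ to spectra over $\Sph$ given by $Z\mapsto(\Sigma^\infty_+Z\to\Sph)$ is symmetric monoidal. Its right adjoint is
\[
R(E\to\Sph)=\Omega^\infty E\times_{\Omega^\infty\Sph}\{1\}
\]
The associated monad is a monad in lax monoidal functors \cite[cor.~7.3.2.7]{HA}. On pointed objects the adjunction becomes $\Sigma^\infty\dashv\Omega^\infty$, so we denote this monad by $Q$ too. Hence the usual resolution $I\to Q^{\bullet+1}$ is a coaugmented cosimplicial lax monoidal functor. Since $Q$ is excisive, there is also a monoidal transformation $P_1I\to Q$ under $I$.

For a reduced functor $F$ of pointed spaces, write $D_mF=\fib(P_mF\to P_{m-1}F)$, and let $\DD_mF$ be Goodwillie's infinite delooping of $D_mF$. There is a fiber sequence \cite[sec.~2]{Goo}
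\begin{equation}\label{principal}
P_mF\longrightarrow P_{m-1}F\longrightarrow\Omega^\infty\Sigma\DD_mF
\end{equation}
For the identity we have $\DD_mI(Z)=(\partial_mI\otimes Z^{\wedge m})_{h\Sigma_m}$, where $\partial_mI$ is a sum of spheres of dimension $1-m$ \cite[sec.~8]{Goo}.

\begin{thm}[Delooping the tower]\label{tower}
For every spectrum $X$, the Goodwillie tower of $\Omega^\infty X$ is naturally a tower of $E_\infty$-monoids under and over $\Omega^\infty X$. In particular $\Omega P_mI(\Omega^\infty X)$ is an infinite loop space. If $X$ is connected, there is a natural tower of connected spectra
\[
\bp_m(X)\simeq X\oplus\bar\bp_m(X)\qquad\text{with}\qquad\Omega^\infty\bp_m(X)\simeq P_mI(\Omega^\infty X)
\]
whose maps preserve the splitting and are the identity on $X$.
\end{thm}

\begin{proof}
Put $Z=\Omega^\infty X$. Proposition \ref{lax} gives a tower of $E_\infty$-monoids under $Z$ and over $QZ$. We construct an $E_\infty$-retraction $QZ\to Z$.

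Let $\Sph\oplus X$ be the trivial square-zero extension. Then $X\mapsto R(\Sph\oplus X)$ is a product-preserving functor from spectra to $E_\infty$-monoids, with underlying space $\Omega^\infty X$. A product-preserving functor from an additive category to spaces lifts uniquely to $E_\infty$-monoids \cite[sec.~2]{GGN}. So $Z\simeq R(\Sph\oplus X)$ as $E_\infty$-monoids, naturally in $X$. Applying $R$ to the counit of the adjunction gives the retraction.

If $X$ is connected, then $Z^{\wedge m}$ is $(m-1)$-connected, so $\DD_mI(Z)$ is connected. By \eqref{principal} and induction, each $P_mI(Z)$ is connected. Connected $E_\infty$-monoids are the same as connected spectra. We obtain a tower $\bp_m(X)$ under and over $X$, and set $\bar\bp_m(X)=\fib(\bp_m(X)\to X)$.
\end{proof}

For connected $X$, put $\bd_m(X)=\fib(\bp_m(X)\to\bp_{m-1}(X))$, where $\bp_0(X)=0$. Thus $\bd_m(X)$ and $\DD_mI(\Omega^\infty X)$ are two connected spectra with the same underlying space $D_mI(\Omega^\infty X)$.

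\section{Rigidity of symmetric products}

In this section we prove theorem C. We fix a prime $p$, and all spectra are $p$-completed. Homology has coefficients in $\F_p$.

The first subsection lists the results that we quote. The second computes maps from classifying spaces to symmetric products. In the third we show that an H-map from $\Omega^\infty E_k$ to itself is an equivalence as soon as it fixes one suitable class. In the last we build a map $E_k\to Y$ to which this criterion applies.

\subsection{Symmetric products and Steinberg summands}

Following the usual notation, put
\[
L(k)=\Sigma^{-k}\SP^{p^k}/\SP^{p^{k-1}}\qquad E_k=\Sigma^{-k}\tau_{>0}\SP^{p^k}\simeq\Sigma^{-k-1}\SP^\infty/\SP^{p^k}
\]
with $L(0)=\Sph$, $L(-1)=0$ and $E_{-1}=\SP^\infty=\Z_p$. The symmetric products give $E_k$ an exhaustive filtration with quotients
\begin{equation}\label{filtration}
\Sigma^{j-k-1}L(j)\qquad j\geq k+1
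\end{equation}
We denote the inclusion of the first stage by $\partial\colon L(k+1)\to E_k$. Its fiber is $E_{k+1}$.

The letters $U,V$ will denote elementary abelian $p$-groups, and $V_n=\F_p^n$. We write $BV_+$ for the suspension spectrum of $BV$ with a disjoint base point. Let $e_n\in\Z_{(p)}[\GL_n\F_p]$ be the Steinberg idempotent, and let $M(n)$ be the summand of $BV_{n+}$ that it splits off.

\begin{prop}[Mitchell--Priddy \cite{MP}]\label{mp}
There is an equivalence $M(n)\simeq L(n)\oplus L(n-1)$. The spectrum $L(n)$ has its bottom cell in dimension $2p^n-2-n\geq n$.
\end{prop}

For $n>0$ the spectrum $L(n)$ has no homology in degree $0$, so it is also a retract of $\Sigma^\infty BV_n$. By \eqref{filtration}, for $k\geq0$ the spectrum $E_k$ has finite homotopy groups, and they vanish in degrees $\leq k$.

\begin{prop}[Whitehead conjecture \cite{Kuh82,KP,Kuh15}]\label{whitehead}
For every suspension spectrum $B$ and every $k\geq0$, the sequence
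\[
0\longrightarrow[B,E_k]\longrightarrow[B,L(k)]\xrightarrow{\ \partial\ }[B,E_{k-1}]\longrightarrow0
\]
is exact. Equivalently, each map $\Omega^\infty\partial$ has a section.
\end{prop}

\begin{prop}[Segal conjecture \cite{AGM,Car,LMM}]\label{segal}
There is an equivalence, compatible with the automorphisms of $V$ and $U$,
\[
\map(BV_+,BU_+)\simeq\bigoplus_{H\leq V,\ f\colon H\to U}(BW_{H,f})_+\qquad W_{H,f}=(V\times U)/\mathrm{graph}(f)
\]
The corresponding basis element $[H,f]$ of $\pi_0$ is the transfer $BV_+\to BH_+$ followed by $Bf$. For any finite $p$-group $G$, the ring $[BG_+,\Sph]$ is the Burnside ring of $G$ tensored with $\Z_p$.
\end{prop}

We also use standard properties of the Steinberg module $\St_n=\Z_p[\GL_n\F_p]e_n$; see \cite{CR}. It is projective and self-dual, and it is rationally absolutely irreducible. Its coinvariants under the unipotent radical of a parabolic subgroup with blocks $n_1,\dots,n_r$ are $\St_{n_1}\otimes\cdots\otimes\St_{n_r}$. It is trivial for $n\leq1$, and its $\GL_n\F_p$-coinvariants vanish for $n\geq2$.

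\subsection{Maps out of classifying spaces}

It is known from work of Kuhn and Nishida that $[L(k+2),L(k)]=0$; see \cite{Nis} and \cite[sec.~1.4]{Kuh15}. We need a version of this for higher homotopy groups, and we obtain it by the same method. The symmetric product filtration and the Segal conjecture are also combined in Fung's study of strict units \cite{Fun}.

\begin{lem}\label{vanishing}
We have $[\Sigma^tM(n),L(k)]=0$ for $t<n-k-2$.
\end{lem}

\begin{proof}
Put $V=V_n$ and $U=V_k$. The spectrum $\map(M(n),L(k))$ is a retract of the Steinberg summand of $\map(BV_+,BU_+)$ for the action of $\GL(V)$. This summand is connective and of finite type, so it is enough to show that its homology vanishes in degrees $t<n-k-2$. By proposition \ref{segal}, that homology is a sum of groups
\[
\Hom_\Gamma(\St_n,H_tBW_{H,f})
\]
where $\Gamma$ is the stabilizer of $(H,f)$. If $K=\ker f$, then $\Gamma$ consists of the automorphisms which preserve the flag $K\subseteq H$ and act trivially on $H/K$.

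The group $W_{H,f}$ is an extension of $V/H$ by $U$, and $\Gamma$ acts trivially on $U$. The functor $\Hom_\Gamma(\St_n,-)$ is exact. By the Serre spectral sequence, it therefore suffices to show that
\[
\Hom_\Gamma(\St_n,H_aB(V/H))=0\qquad\text{for }a<n-k-2
\]
Both the unipotent radical of the flag and $\GL(K)$ act trivially on $V/H$. So this group is zero if $\rk K\geq2$. If $\rk K\leq1$, it is a sum of copies of $H_aM(r)$, where $r=\rk V/H$. In that case $r\geq n-k-1$, because $H/K$ embeds in $U$. Finally $H_aM(r)=0$ for $a<r-1$, by proposition \ref{mp}.
\end{proof}

We now study the contravariant functors
\[
\cL_k(V)=[BV_+,L(k)]\qquad\cE_k(V)=[BV_+,E_k]
\]
By proposition \ref{whitehead}, the groups $\cL_*(V)$ form a resolution of $\Z_p$. Moreover $\cE_k$ is a subfunctor of $\cL_k$, and it is the cokernel of $\cL_{k+2}\to\cL_{k+1}$. For a vector space $T$ of rank $k$, let $\St(T)=e_k\Z_p[\mathrm{Iso}(T,V_k)]$ be the Steinberg module of $\GL(T)$.

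\begin{lem}\label{formula}
There is a $\GL(V)$-equivariant decomposition
\[
\cL_k(V)\cong\bigoplus_{K\subseteq H\subseteq V,\ \rk H/K=k}\St(H/K)
\]
with the following properties.
\begin{enumerate}
\item Inflation identifies $\cL_k(V/K')$ with the summands for which $K\supseteq K'$.
\item Transfer identifies $\cL_k(V')$ with the summands for which $H\subseteq V'$.
\item Restriction to a hyperplane $V'$ acts on the summand $(K,H)$ as multiplication by $p$ if $H\subseteq V'$, as the canonical isomorphism onto the summand $(K\cap V',H\cap V')$ if $K\not\subseteq V'$, and as zero otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Put $U=V_k$. By the double coset formula, the span of the $[H,f]$ with $f$ not surjective is closed under precomposition with stable maps. Divide $[BV_+,BU_+]$ by this span, and let $\cN_k(V)$ be the image of $e_k$ on the quotient. Then $\cN_k(V)$ has the stated decomposition, with $K=\ker f$, and the double coset formula gives (1)--(3). We show that $\cL_k\cong\cN_k$, compatibly with all stable maps.

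Proposition \ref{mp} gives a surjection $\cL_k\oplus\cL_{k-1}\to\cN_k$. It kills $\cL_{k-1}$, because the elements of this summand factor through $(BV_{k-1})_+$ and $\cN_k(V_{k-1})=0$. Thus $\cL_k(V)\to\cN_k(V)$ is a surjection of finitely generated free $\Z_p$-modules, and it remains to compare ranks.

Fix $H$. The homomorphisms $H\to U$ of rank $j$ span a representation of $\GL(U)$. It is induced from the stabilizer of $V_j\subseteq U$, which acts on $\Q_p[\mathrm{Surj}(H,V_j)]$ through $\GL(V_j)$. The multiplicity of $\St_k$ in it is zero if $k-j\geq2$. Otherwise it is the multiplicity of $\St_j$ in $\Q_p[\mathrm{Surj}(H,V_j)]$. Summing over $H$ and $j$ gives
\[
\rk\cL_k(V)+\rk\cL_{k-1}(V)=\rk\cN_k(V)+\rk\cN_{k-1}(V)
\]
and we conclude by induction on $k$.
\end{proof}

For a contravariant functor $\mathcal M$, let $\bar{\mathcal M}(V)$ be the quotient of $\mathcal M(V)$ by the span of the classes inflated from proper quotients of $V$. We write $\bar x$ for the image of $x$. By the lemma, $\bar\cL_k(V)$ consists of the summands with $K=0$.

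\begin{lem}\label{irreducible}
Let $V$ have rank $n$. If $n\leq k$, then $\cE_k(V)=0$. If $n>k$, then $\bar\cE_k(V)\to\bar\cL_k(V)$ is injective with torsion-free cokernel, and $\bar\cE_k(V)\otimes\Q_p$ is a nonzero absolutely irreducible representation of $\GL(V)$.
\end{lem}

\begin{proof}
The first claim holds because $\cE_k(V)$ is a quotient of $\cL_{k+1}(V)$.

Filter the complex $\cL_*(V)$ by the subcomplexes spanned by inflations from quotients of rank $\leq j$. By lemma \ref{formula}, the $j$-th graded piece is the sum of the complexes $\bar\cL_*(V/K)$ with $\rk V/K=j$. The stage $j=0$ is $\Z_p$ in degree $0$, and its inclusion is a quasi-isomorphism. By induction on the rank, $\bar\cL_*(V)$ is exact for $V\neq0$. Since $\mathcal M\mapsto\bar{\mathcal M}$ is right exact, we get
\[
\bar\cE_k(V)\cong\operatorname{coker}\bigl(\bar\cL_{k+2}(V)\to\bar\cL_{k+1}(V)\bigr)\cong\ker\bigl(\bar\cL_k(V)\to\bar\cL_{k-1}(V)\bigr)
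\]
This proves the second claim. It also shows that the character of $\bar\cE_k(V)$ is $\sum_{i\leq k}(-1)^{k-i}\bar\cL_i(V)$. Here $\bar\cL_i(V)$ is induced from the representation $\St_i\otimes1$ of the parabolic subgroup with blocks $i,n-i$.

Let $W_J\leq\Sigma_n$ and $G_J\leq\GL(V)$ run through corresponding Young and parabolic subgroups. By the Bruhat decomposition, $\Ind_{W_J}1\mapsto\Ind_{G_J}1$ preserves inner products, so it extends to an isometric embedding of virtual characters. The sign character and the Steinberg character are given by the same alternating sum of permutation characters. Hence $\bar\cL_i(V)$ is the image of
\[
\Ind_{\Sigma_i\times\Sigma_{n-i}}^{\Sigma_n}(\mathrm{sgn}\otimes1)=\Lambda^i\Q^n=\Lambda^i\rho+\Lambda^{i-1}\rho
\]
where $\rho$ is the standard representation of dimension $n-1$. So $\bar\cE_k(V)$ is the image of $\Lambda^k\rho$, which has norm one for $k<n$.
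\end{proof}

\subsection{Self-maps}

The next result is an atomicity statement, in the tradition of Campbell--Cohen--Peterson--Selick \cite{CPS,CCPS}. For $k=0$ it concerns the classical space $Q_0S^0$. We claim no novelty in that case, but include a proof.

\begin{prop}\label{atomic}
Let $k\geq0$ and let $\phi\colon\Omega^\infty E_k\to\Omega^\infty E_k$ be an H-map which fixes a nonzero element of $\cE_k(V_{k+1})$. Then $\phi$ is an equivalence.
\end{prop}

\begin{proof}
The group $\cE_k(V)$ is the set of free homotopy classes of maps $BV\to\Omega^\infty E_k$. So $\phi$ acts on it additively, hence $\Z_p$-linearly, and naturally with respect to group homomorphisms. It need not commute with transfers. By lemma \ref{irreducible}, it acts on $\bar\cE_k(V_n)$ by a scalar $\lambda_n\in\Z_p$ for each $n>k$. Since $\cE_k(V_{k+1})=\bar\cE_k(V_{k+1})$ is torsion-free, we have $\lambda_{k+1}=1$. The first two steps show that every $\lambda_n$ is a unit.

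\smallskip
\noindent\emph{Step 1: for $n\geq k+2$ we have $\lambda_n\equiv\lambda_{n-1}\pmod{p^{n-2}}$.}
Let $V'$ be a hyperplane in $V=V_n$. By lemma \ref{irreducible}, there is an $x\in\cE_k(V')$ such that $\bar x$ is not divisible by $p$ in $\bar\cL_k(V')$. Put $y=\phi(\tr x)$, so that $\bar y=\lambda_n\overline{\tr x}$. Let $N\leq\GL(V)$ be the group of automorphisms acting trivially on $V'$ and on $V/V'$. The class $\tr x$ is $N$-invariant and restricts to $px$. By naturality, $y$ is $N$-invariant and $\res y=p\phi(x)$.

We compute $\overline{\res y}$ using lemma \ref{formula}. Two kinds of summands contribute. Those with $K=0$ and $H\subseteq V'$ contribute $p\lambda_n\bar x$. The others are those in which $K$ is one of the $p^{n-1}$ lines not contained in $V'$. The group $N$ permutes these lines transitively and fixes $V'$ pointwise, so all of the lines make the same contribution. It follows that
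\[
p\lambda_{n-1}\bar x=\overline{\res y}\equiv p\lambda_n\bar x\pmod{p^{n-1}\bar\cL_k(V')}
\]
which proves the claim. For $k\geq1$ we have $n\geq3$, so all $\lambda_n$ are units.

\smallskip
\noindent\emph{Step 2: for $k=0$ we have $\lambda_2\equiv1\pmod p$.}
For a finite $p$-group $G$, the group $[BG_+,E_0]$ is the augmentation ideal of the $p$-adic Burnside ring. For a finite $G$-set $A$, put $\psi(A)=(\phi-\mathrm{id})(A-|A|)$. This is additive in $A$ and natural in $G$. It vanishes for $G=C_p$, because $\lambda_1=1$. Hence it vanishes whenever all orbits of $A$ have at most $p$ elements.

Let $G=C_p\wr C_p$ act on its standard set $A$ with $p^2$ elements. For $H\leq G$, let $\chi(H)\in\Z_p$ be the number of $H$-fixed points of $\psi(A)$. Then $\chi(H)=0$ unless $H$ is transitive on $A$. If $H$ is transitive of order $p^2$, then $A$ is the regular $H$-set, so $\chi(H)$ depends only on the isomorphism type of $H$. Call it $a$ if $H$ is cyclic and $b$ if $H\cong V_2$.

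For the regular $V_2$-set, write $\psi(V_2)=\sum_Kc_K[V_2/K]$. Then $c_0=\lambda_2-1$ and $c_{V_2}=b$. Counting the fixed points of a line $K$ gives $pc_K=-b$. Counting those of the trivial subgroup then gives $b-(p+1)b+p^2c_0=0$. Thus
\[
b=p(\lambda_2-1)
\]

By Burnside's lemma, for each normal subgroup $C\leq G$ the average of $\chi(\langle g,C\rangle)$ over $g\in G$ lies in $\Z_p$. We take $C$ to be either trivial or the center, which is the diagonal in $C_p^p$. The elements $g\in C_p^p$ contribute nothing. If $g=(v;\sigma)$ with $\sigma\neq1$, then $g^p$ is the central element given by $\sum_iv_i$. If this sum is nonzero, then $\langle g\rangle$ is transitive and contains the center. If it is zero, then $\langle g\rangle$ is not transitive, while $g$ and the center generate a transitive copy of $V_2$. The two averages are therefore
\[
\frac{(p-1)^2a}{p^2}\qquad\text{and}\qquad\frac{(p-1)^2a+(p-1)b}{p^2}
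\]
So $p^2$ divides $b$, and the claim follows. Together with step 1, this shows that all $\lambda_n$ are units for $k=0$ as well.

\smallskip
\noindent\emph{Step 3: conclusion.}
By induction on the rank, $\phi$ is surjective on every $\cE_k(V)$. In other words, every map $BV\to\Omega^\infty E_k$ factors through $\phi$ up to homotopy.

We claim that the images of these maps span the homology of $\Omega^\infty E_k$. By propositions \ref{mp} and \ref{whitehead}, this space is a retract of $QBV_{k+1}$, so it suffices to prove the same claim for $QBV_{k+1}$. There the span contains $H_*BV_{k+1}$ and is closed under products. It is closed under Dyer--Lashof operations too, since $H_*B(C_p\wr V)$ is spanned by the images of $H_*BV^p$ and $H_*B(C_p\times V)$ \cite[prop.~3.1]{Qui}. Hence it is all of $H_*QBV_{k+1}$ \cite{CLM}.

Thus $\phi$ is surjective on homology, and so bijective by finite type. The space $\Omega^\infty E_k$ is connected and simple, and its homotopy groups are finite $p$-groups. Therefore $\phi$ is an equivalence.
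\end{proof}

\subsection{Rigidity}

The point of the following lemma is that the obstructions to mapping $E_k$ into $Y$ can be read off from the H-space $\Omega^\infty Y$.

\begin{lem}\label{obstruction}
Let $k\geq0$, and let $Y$ be a connective spectrum with an H-equivalence $h\colon\Omega^\infty Y\to\Omega^\infty E_k$. Then $[\Sigma^tL(j),Y]=0$ for $0\leq t\leq j-k-2$.
\end{lem}

\begin{proof}
For $t\geq0$, the map $h$ induces an additive $\GL(V)$-equivariant bijection $[\Sigma^tBV_+,Y]\cong[\Sigma^tBV_+,E_k]$. Take $V=V_{j+1}$ and pass to Steinberg summands. By proposition \ref{whitehead} and lemma \ref{vanishing},
\[
[\Sigma^tM(j+1),Y]\cong[\Sigma^tM(j+1),E_k]\subseteq[\Sigma^tM(j+1),L(k)]=0
\]
Now use that $L(j)$ is a summand of $M(j+1)$.
\end{proof}

\begin{thm}[Rigidity of symmetric products]\label{rigid}
Let $k\geq0$, and let $Y$ be a connective spectrum with an H-equivalence $h\colon\Omega^\infty Y\to\Omega^\infty E_k$. Then $Y\simeq E_k$.
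\end{thm}

Such a $Y$ is automatically $p$-complete, since its homotopy groups are finite $p$-groups.

\begin{proof}
Let $r\colon(BV_{k+1})_+\to M(k+1)\to L(k+1)$ be the projection, and put $x=\partial r\in\cE_k(V_{k+1})$. This class is nonzero, because $r$ and $\Omega^\infty\partial$ have sections. It lies in the Steinberg summand, so $h^{-1}x$ lies in
\[
[M(k+1),Y]=[L(k+1),Y]\oplus[L(k),Y]
\]
The last group is a summand of $[BV_{k+},Y]\cong\cE_k(V_k)=0$. Hence $h^{-1}x=\alpha r$ for some $\alpha\colon L(k+1)\to Y$.

We extend $\alpha$ along the filtration \eqref{filtration}. The obstructions lie in the groups $[\Sigma^{j-k-2}L(j),Y]$ with $j\geq k+2$, which vanish by lemma \ref{obstruction}. Passing to the colimit gives $g\colon E_k\to Y$ with $g\partial=\alpha$. The H-map $h\circ\Omega^\infty g$ fixes $x$, so it is an equivalence by proposition \ref{atomic}. Both spectra are connective, so $g$ is an equivalence.
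\end{proof}

The same obstruction groups will control the maps in the tower.

\begin{lem}\label{null}
Let $k\geq1$. A map $u\colon E_k\to\Sigma E_{k-1}$ is null if $\Omega^\infty u$ is null.
\end{lem}

\begin{proof}
The composite $u\partial$ is null, because $L(k+1)$ is a retract of a suspension spectrum. The obstructions to extending a null-homotopy along \eqref{filtration} lie in $[\Sigma^{j-k-2}L(j),E_{k-1}]$ for $j\geq k+2$. These groups vanish by lemma \ref{obstruction}, applied to $Y=E_{k-1}$.
\end{proof}

\section{Stable model for the approximation circles}

We now take $X=\Sigma\Z$ and drop it from the notation. In order to apply theorem \ref{rigid} to $\bar\bp_{p^k}$, we have to know the space $\Omega^\infty\Sigma^k\bar\bp_{p^k}$. In the first subsection we show that the two infinite loop structures on the $p^k$-th layer have the same $k$-fold delooping. In the second we deduce theorem B. The third proves theorem D.

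By Arone--Mahowald \cite{AM} and Arone--Dwyer \cite{AD}, for $m\geq2$ the spectrum $\DD_mI(S^1)$ has finite homotopy groups. Its $p$-primary part is trivial unless $m$ is a power of $p$, and for $k\geq1$
\begin{equation}\label{ad}
S^1(k):=\DD_{p^k}I(S^1)\simeq\Sigma^{1-k}L(k)
\end{equation}
It follows that $\bar\bp_m$ has finite homotopy groups. Such a spectrum is the sum of its $p$-primary parts, and these agree with its $p$-localizations and its $p$-completions.

\subsection{Delooping the layers}

Let $m=p^k$ with $k\geq1$. Consider the cosimplicial spectrum
\[
\DD^\bullet=\DD_m(Q^{\bullet+1})(S^1)_{(p)}
\]
We recall its description, due to Arone--Kankaanrinta \cite{AK}; see also \cite{AM} and \cite[sec.~8]{Goo}. Let $K_m$ be the pointed simplicial $\Sigma_m$-set whose non-base $s$-simplices are the chains $\mu_0\leq\cdots\leq\mu_s$ of partitions of $\{1,\dots,m\}$ from the discrete partition to the indiscrete one. Its realization is $\Sigma\mathcal P_m^\diamond$, where $\mathcal P_m$ is the partition complex and $\diamond$ is the unreduced suspension. Then $\partial_m(Q^{\bullet+1})$ is the levelwise dual of $K_m$, and the coaugmentation
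\[
S^1(k)\longrightarrow\Tot\DD^\bullet
\]
is an equivalence. In particular each $\DD^s$ is connected, and the normalization of $\DD^\bullet$ vanishes in degrees $s\geq m$.

\begin{lem}\label{bredon}
For every spectrum $B$, the cochain complex $[B,\DD^\bullet]$ has cohomology only in degree $k$.
\end{lem}

\begin{proof}
Let $h_*$ be a $p$-local homology theory. Arone--Dwyer--Lesh prove that the reduced Bredon cohomology of $\mathcal P_m^\diamond$ with coefficients in the Mackey functor
\[
T\longmapsto h_*\bigl((\Sigma^\infty T_+\otimes S^m)_{h\Sigma_m}\bigr)
\]
is concentrated in degree $k-1$ \cite[cor.~1.2 and ex.~1.3]{ADL16}. If $B$ is finite, take the theory represented by the $p$-localized dual of $B$. Then $[B,\DD^\bullet]$ is the reduced Bredon cochain complex of $K_m$, and the claim follows.

Each $\DD^s$ is a finite sum of $p$-localized spectra $\Sigma^\infty S^m_{h\Gamma}$, where $\Gamma$ is the stabilizer of a chain. The group $\Gamma$ contains a transposition, which has degree $-1$ on $S^m$. So $\DD^s$ has finite homotopy groups. If $B$ is a filtered colimit of finite spectra $B_i$, it follows that $[B,\DD^s]$ is the limit of the finite groups $[B_i,\DD^s]$. Such limits are exact, which proves the general case.
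\end{proof}

\begin{prop}\label{deloop}
For $k\geq1$ there is an equivalence of pointed spaces
\[
\Omega^\infty\Sigma^kS^1(k)\simeq\Omega^\infty\Sigma^k\bd_{p^k}
\]
which induces the identity of $\pi_*D_{p^k}I(S^1)$ on homotopy groups.
\end{prop}

\begin{proof}
By subsection \ref{sec:tower} and proposition \ref{lax}, $D_m(Q^{\bullet+1})(S^1)$ is a cosimplicial connected $E_\infty$-monoid, coaugmented by $D_mI(S^1)$. Let $\bd^\bullet$ be the $p$-localization of the associated cosimplicial spectrum. Then $\bd_m\to\bd^\bullet$ and $S^1(k)\to\DD^\bullet$ have the same underlying coaugmented cosimplicial pointed space. In particular $\pi_t\bd^\bullet=\pi_t\DD^\bullet$ for all $t$.

Let $C^\bullet$ be either of these cosimplicial spectra, and let $N^kC$ be its normalization in degree $k$. There are natural maps
\begin{equation}\label{span}
N^kC\xleftarrow{\ a_C\ }Z(C):=\Sigma^k\fib(\Tot C^\bullet\to\Tot_{k-1}C^\bullet)\xrightarrow{\ b_C\ }\Sigma^k\Tot C^\bullet
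\end{equation}
The Tot tower is finite. Suppose that $[\Sigma^tB,C^\bullet]$ has cohomology only in degree $k$, for every $t$. Then the spectral sequence of the tower shows that $a_C$ identifies $[B,Z(C)]$ with the normalized $k$-cocycles, and that $b_C$ is the projection from cocycles to cohomology.

For $C=\DD$ this applies to all $B$, by lemma \ref{bredon}. So $a_\DD$ is a monomorphism and $b_\DD$ is an epimorphism in the homotopy category of spectra. Hence $a_\DD$ has a retraction $\rho$ and $b_\DD$ has a section $\sigma$. For $C=\bd$ it applies when $B$ is a sphere. The space $\Omega^\infty N^kC$ depends only on the underlying cosimplicial space, so we may form
\[
c\colon\Omega^\infty Z(\bd)\xrightarrow{\ a_\bd\ }\Omega^\infty N^k\bd\simeq\Omega^\infty N^k\DD\xrightarrow{\ \rho\ }\Omega^\infty Z(\DD)
\]
This is a map of connected spaces. On homotopy groups it is the identity of the group of cocycles, so it is an equivalence. The composite
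\[
\Omega^\infty b_\bd\circ c^{-1}\circ\Omega^\infty\sigma\colon\Omega^\infty\Sigma^k\Tot\DD^\bullet\longrightarrow\Omega^\infty\Sigma^k\Tot\bd^\bullet
\]
induces the identity of $H^k(\pi_t\DD^\bullet)$ on $\pi_t$, so it is an equivalence too.

The spectra $\Tot\bd^\bullet$ and $\Tot\DD^\bullet\simeq S^1(k)$ have the same homotopy groups in all degrees, so both are connected. The map $\bd_m\to\Tot\bd^\bullet$ is an equivalence on $\Omega^\infty$, and hence an equivalence. Finally, applying $\Omega^{\infty+k}$ to \eqref{span} gives a diagram which depends only on the underlying cosimplicial space. So for $t>k$ the two identifications of $\pi_{t-k}D_mI(S^1)$ with $H^k(\pi_t\DD^\bullet)$ agree. This proves the claim about homotopy groups.
\end{proof}

\subsection{The model}

Let $\bff_k$ be the $p$-primary part of $\bar\bp_{p^k}$. It is also the $p$-primary part of $\bar\bp_m$ for $p^k\leq m<p^{k+1}$. For $k\geq1$ there is a fiber sequence
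\[
\bd_{p^k}\longrightarrow\bff_k\longrightarrow\bff_{k-1}
\]
The next lemma is the content of Nervo's equivalence \eqref{nervo} on homotopy groups. We recall how it follows from the theorem of Behrens and Kuhn.

\begin{lem}\label{homotopy}
For $k\geq1$ the following composite is an isomorphism:
\[
\pi_*\Sigma E_k\longrightarrow\pi_*\Sigma L(k)\cong\pi_{*-k}D_{p^k}I(S^1)\longrightarrow\pi_*\Sigma^k\bff_k
\]
\end{lem}

\begin{proof}
Put $C_k=\pi_*\Sigma L(k)$ for $k\geq0$ and $C_{-1}=\pi_*\Sigma\Z_p$. Let $d\colon C_{k+1}\to C_k$ be the differential of the Whitehead complex. Let $s\colon C_k\to C_{k+1}$ be the first differential of the Goodwillie spectral sequence, and let $s\colon C_{-1}\to C_0$ be stabilization. Then $d^2=s^2=0$. By \cite[thm.~1.1 and secs.~1.4--1.5]{Kuh15}, and by \cite{Beh11} for $p=2$, the map $ds+sd$ is an isomorphism. It commutes with $d$ and $s$. Hence $C_k=\ker d\oplus\im s$, and $s$ is injective on $\ker d$.

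We claim that $\pi_*\Sigma^k\bff_k=C_k/\im s$. This is clear for $k=0$. If it holds for $k-1$, then the boundary map $\pi_*\Sigma^{k-1}\bff_{k-1}\to C_k$ is induced by $s$. It is therefore injective with image $\im s$, and the claim holds for $k$. By proposition \ref{whitehead}, $\pi_*\Sigma E_k=\ker d$, which finishes the proof.
\end{proof}

\begin{thm}[Stable model for the approximation circles]\label{model}
For every $k\geq0$ there is an equivalence of spectra
\[
\bff_k\simeq\Sigma^{1-2k}(\tau_{>0}\SP^{p^k})_{(p)}
\]
and for $k\geq1$ the map $\bff_k\to\bff_{k-1}$ is null. Consequently
\[
\bp_m\simeq\Sigma\Z\oplus\bigoplus_p\Sigma^{1-2\lfloor\log_pm\rfloor}(\tau_{>0}\SP^m)_{(p)}
\]
\end{thm}

\begin{proof}
For $k\geq1$, use \eqref{ad} and proposition \ref{deloop} to form the map of connected pointed spaces
\begin{equation}\label{comparison}
\Omega^\infty\Sigma E_k\longrightarrow\Omega^\infty\Sigma L(k)\simeq\Omega^\infty\Sigma^k\bd_{p^k}\longrightarrow\Omega^\infty\Sigma^k\bff_k
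\end{equation}
It is an equivalence by lemma \ref{homotopy}. For $k=0$ we also have $\Omega^\infty\Sigma E_0\simeq\Omega^\infty\bff_0$, since both are the $p$-localized universal cover of $QS^1$.

Looping once gives an equivalence of H-spaces $\Omega^\infty E_k\simeq\Omega^\infty\Sigma^{k-1}\bff_k$. The spectrum $\Sigma^{k-1}\bff_k$ is connective, so theorem \ref{rigid} gives $\Sigma^{k-1}\bff_k\simeq E_k$. This is the first claim.

Under these equivalences, the $(k-1)$-fold suspension of $\bff_k\to\bff_{k-1}$ is a map $u\colon E_k\to\Sigma E_{k-1}$. The last map in \eqref{comparison} has a section, so $\Omega^\infty\Sigma u$ is null, and so is $\Omega^\infty u$. By lemma \ref{null}, $u$ is null.

The integral formula follows from theorem \ref{tower}. Indeed, $\bar\bp_m$ is the sum of its $p$-primary parts, and $\SP^{p^k}\to\SP^m$ is a $p$-local equivalence for $p^k\leq m<p^{k+1}$.
\end{proof}

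\begin{rem}
Theorem \ref{rigid} replaces the equivalence of spaces \eqref{comparison} by a new map. We do not claim that the particular map constructed in \cite{Ner} is an infinite loop map.
\end{rem}

\begin{cor}\label{layers}
For $k\geq1$ we have $\bd_{p^k}\simeq\Sigma^{1-k}(E_k\oplus E_{k-1})$. This spectrum is not equivalent to $S^1(k)$.
\end{cor}

\begin{proof}
The fiber of the null map $\bff_k\to\bff_{k-1}$ is $\bff_k\oplus\Sigma^{-1}\bff_{k-1}$. The symmetric product filtration is injective on mod $p$ homology \cite[sec.~1.4]{Kuh15}, so $H_*L(k)$ injects into $H_*E_{k-1}$. Since $H_*E_k\neq0$, the spectra $L(k)$ and $E_k\oplus E_{k-1}$ have different Poincar\'e series.
\end{proof}

\subsection{The approximations to $S^0$}

In this subsection $p=2$, and $S^n_k$ is the value at $S^n$ of the $2^k$-th approximation of the $2$-localization functor. For $k=1$, the homotopy groups of $S^0_k$ were computed by Nervo in \cite{Ner2}. The proof below carries out the strategy that he suggests before \cite[ques.~2.2.23]{Ner}. What has to be supplied is that the Hopf map is null on the base component.

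The natural sequence $Z\to\Omega\Sigma Z\to\Omega\Sigma(Z\wedge Z)$ induces Behrens' fiber sequence
\begin{equation}\label{ehp}
S^0_k\longrightarrow\Omega S^1_k\xrightarrow{\ H\ }\Omega S^1_{k-1}
\end{equation}
See \cite[cor.~2.1.4]{Beh12}, and \cite[sec.~2.2]{Ner} for its use at $S^0$. The case of $S^0$ follows from that of the higher spheres. Indeed, the $m$-th layers at $S^n$ are obtained from the derivatives by applying $(-\otimes S^{nm})_{h\Sigma_m}$. By the mod $2$ Thom isomorphism, they form a fiber sequence for $n=0$ if they do so for some $n$. One then climbs the tower using \eqref{principal}.

\begin{thm}[Model for the approximations to $S^0$]\label{zero}
For $k\geq1$ there is an equivalence
\[
S^0_k\simeq S^0\times\Omega^{\infty+1}S^1(k)
\]
\end{thm}

\begin{proof}
Each point of $S^0_k$ has a degree in $\pi_0S^0_0=\Z_{(2)}$. Consider the two natural maps $QZ\to Q(Z\wedge Z)$ given by the diagonal of $Z$ and by the smash square, both taken $2$-locally. They agree on $Z$, and their target is $2$-excisive. So they agree on the second approximation. For $Z=S^0$ this says that every degree $x$ satisfies $x^2=x$, and thus equals $0$ or $1$.

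The approximations are functors of unpointed spaces. So the involution of $S^0$ acts on $S^0_k$, and it acts on degrees by $x\mapsto1-x$. Hence $S^0_k\simeq S^0\times Y$, where $Y$ is the part of degree $0$. Since $\pi_1\bff_k=0$, the degree also detects the components of $\Omega S^1_k$. By \eqref{ehp}, $Y$ is the fiber of the restriction of $H$ to the base component $\Omega_0S^1_k$.

By lemma \ref{homotopy}, the composite
\[
\Omega^{\infty+k}E_k\longrightarrow\Omega^{\infty+k}L(k)\simeq\Omega D_{2^k}I(S^1)\longrightarrow\Omega_0S^1_k
\]
is an equivalence. Since $H$ comes from a natural transformation, its restriction to $\Omega D_{2^k}I(S^1)$ factors through the induced map of $2^k$-th layers. That map is $\Omega^\infty$ of a map of spectra
\[
\Sigma^{-k}L(k)\longrightarrow\Sigma^{1-k}L(k-1)
\]
It is null, because $\map(L(k),L(k-1))$ is connective by proposition \ref{segal}. Here it does not matter whether $L(0)$ is localized or completed, since $L(1)$ is torsion. So $H$ is null on $\Omega_0S^1_k$, and
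\[
Y\simeq\Omega_0S^1_k\times\Omega^2S^1_{k-1}\simeq\Omega^{\infty+k}E_k\times\Omega^{\infty+k}E_{k-1}\simeq\Omega^{\infty+k}L(k)
\]
by theorem \ref{model} and proposition \ref{whitehead}. The last space is $\Omega^{\infty+1}S^1(k)$ by \eqref{ad}.
\end{proof}

\section{Future directions}

\subsection{Other infinite loop spaces}

Theorem A produces the spectra $\bp_m(X)$ for every connected $X$, but we have identified them only for the circle. The proof uses that each layer at $S^1$ is concentrated in a single cosimplicial degree (lem.~\ref{bredon}), and we have no substitute for this in general.

\begin{ques}
For $m\geq2$, is there a closed formula for $\bar\bp_m(X)$ in terms of the counit $\Sigma^\infty\Omega^\infty X\to X$ and the extended powers of $\Sigma^\infty\Omega^\infty X$?
\end{ques}

\subsection{The zero-sphere}

Since $S^0=\Omega^\infty\F_2$, theorem A also gives the base component of $P_mI(S^0)$ an infinite loop structure. Theorem D describes only the underlying space.

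\begin{ques}
At $p=2$, is the spectrum of the base component of $S^0_k$ the connected cover of $\Sigma^{-k}(E_k\oplus E_{k-1})$?
\end{ques}

\begin{thebibliography}{CCPS86}

\bibitem[ABFJ26]{ABFJ} M. Anel, G. Biedermann, E. Finster, A. Joyal, \emph{Left exact monoidal localizations from tidy maps}, arXiv:2606.04263.

\bibitem[ABHS24]{ABHS} G. Arone, T. Barthel, D. Heard, B. Sanders, \emph{The spectrum of excisive functors}, arXiv:2402.04244.

\bibitem[AD01]{AD} G. Arone, W. Dwyer, \emph{Partition complexes, Tits buildings and symmetric products}, Proc. London Math. Soc. 82 (2001).

\bibitem[ADL08]{ADL08} G. Arone, W. Dwyer, K. Lesh, \emph{Loop structures in Taylor towers}, Algebr. Geom. Topol. 8 (2008).

\bibitem[ADL16]{ADL16} G. Arone, W. Dwyer, K. Lesh, \emph{Bredon homology of partition complexes}, Doc. Math. 21 (2016), arXiv:1306.0056.

\bibitem[AGM85]{AGM} J. F. Adams, J. Gunawardena, H. Miller, \emph{The Segal conjecture for elementary abelian $p$-groups}, Topology 24 (1985).

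\bibitem[AK98]{AK} G. Arone, M. Kankaanrinta, \emph{A functorial model for iterated Snaith splitting with applications to calculus of functors}, Fields Inst. Commun. 19 (1998).

\bibitem[AM99]{AM} G. Arone, M. Mahowald, \emph{The Goodwillie tower of the identity functor and the unstable periodic homotopy of spheres}, Invent. Math. 135 (1999).

\bibitem[Beh11]{Beh11} M. Behrens, \emph{The Goodwillie tower for $S^1$ and Kuhn's theorem}, Algebr. Geom. Topol. 11 (2011).

\bibitem[Beh12]{Beh12} M. Behrens, \emph{The Goodwillie tower and the EHP sequence}, Mem. Amer. Math. Soc. 218 (2012).

\bibitem[Car84]{Car} G. Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. 120 (1984).

\bibitem[CCPS86]{CCPS} H. Campbell, F. Cohen, F. Peterson, P. Selick, \emph{Self-maps of loop spaces II}, Trans. Amer. Math. Soc. 293 (1986).

\bibitem[CLM76]{CLM} F. Cohen, T. Lada, J. P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533 (1976).

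\bibitem[CPS86]{CPS} H. Campbell, F. Peterson, P. Selick, \emph{Self-maps of loop spaces I}, Trans. Amer. Math. Soc. 293 (1986).

\bibitem[CR87]{CR} C. Curtis, I. Reiner, \emph{Methods of representation theory II}, Wiley, 1987.

\bibitem[Fun19]{Fun} J. H. Fung, \emph{Strict units of commutative ring spectra}, arXiv:1911.11850.

\bibitem[GGN15]{GGN} D. Gepner, M. Groth, T. Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015).

\bibitem[Gla16]{Gla} S. Glasman, \emph{Day convolution for $\infty$-categories}, Math. Res. Lett. 23 (2016), arXiv:1308.4940.

\bibitem[Goo03]{Goo} T. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003).

\bibitem[KP85]{KP} N. Kuhn, S. Priddy, \emph{The transfer and Whitehead's conjecture}, Math. Proc. Cambridge Philos. Soc. 98 (1985).

\bibitem[Kuh82]{Kuh82} N. Kuhn, \emph{A Kahn--Priddy sequence and a conjecture of G. W. Whitehead}, Math. Proc. Cambridge Philos. Soc. 92 (1982).

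\bibitem[Kuh15]{Kuh15} N. Kuhn, \emph{The Whitehead conjecture, the tower of $S^1$ conjecture, and Hecke algebras of type A}, J. Topol. 8 (2015), arXiv:1308.4441.

\bibitem[LMM82]{LMM} L. G. Lewis, J. P. May, J. McClure, \emph{Classifying $G$-spaces and the Segal conjecture}, CMS Conf. Proc. 2 (1982).

\bibitem[Lur17]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[MP83]{MP} S. Mitchell, S. Priddy, \emph{Stable splittings derived from the Steinberg module}, Topology 22 (1983).

\bibitem[Ner26a]{Ner} M. Nervo, \emph{An abelian model for the Goodwillie tower of the circle}, arXiv:2609.31269.

\bibitem[Ner26b]{Ner2} M. Nervo, \emph{Metastable homotopy theory via Tate coalgebras}, arXiv:2609.31274.

\bibitem[Nis87]{Nis} G. Nishida, \emph{On the spectra $L(n)$ and a theorem of Kuhn}, Adv. Stud. Pure Math. 9 (1987).

\bibitem[Qui71]{Qui} D. Quillen, \emph{The Adams conjecture}, Topology 10 (1971).

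\end{thebibliography}

\end{document}
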